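\documentclass[11pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^{n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diag}{diag}

\title{A volume gap for conformal metrics on $\rn$\\ with constant $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Finite volume solutions of
$$(-\Delta)^{\frac n2}u=(n-1)!e^{nu}\quad\text{in }\rn,\quad n\geq 3,$$
are known to be the sum of a logarithmic potential and a polynomial $P$. We drop the finite volume assumption. If $V(R)=\int_{B_R}e^{nu}dx$ is $O(R^\rho)$ for some $\rho<\frac12$, we show that the decomposition persists and that $V(R)$ is comparable to $1+\max_{|x|\leq R}P^+$. For $n\geq5$ this comparison fails at $\rho=\frac12$. As a consequence, the classification of Lin, Martinazzi and Hyder holds as soon as $V(R)=o(R^{\rho_n})$ for a certain $\rho_n>0$. The optimal exponent $\rho_n$ is rational and attained. It equals $1$ for $n=3,4$, it is at most $\frac14$ for $n\geq 5$, and $\log(1/\rho_n)=n\log n+O(n)$.
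\end{abstract}

\section{Introduction and statement of the main theorems}

Let $n\geq3$. The subject of this paper is the equation
\begin{align}\label{eq}
(-\Delta)^{\frac n2}u=(n-1)!e^{nu}\quad\text{in }\rn.
\end{align}
We write $V(R):=\int_{B_R}e^{nu}dx$, and we do \emph{not} impose the customary condition
\begin{align}\label{finite}
V:=\int_{\rn}e^{nu}dx<\infty.
\end{align}
The operator is understood as in \cite[Definition 1.2]{H}. Set $\jp x:=(1+|x|^2)^{1/2}$ and let $L_{\frac n2}(\rn)$ be the space of functions $u$ with $\jp x^{-2n}u\in L^1(\rn)$.

\begin{defn}\label{def}
A function $u\in L_{\frac n2}(\rn)$ is a solution of \eqref{eq} if $V(R)$ grows at most polynomially and
$$\int_{\rn}u(-\Delta)^{\frac n2}\varphi\, dx=(n-1)!\int_{\rn}e^{nu}\varphi\, dx\quad\text{for all }\varphi\in\mathcal S(\rn).$$
\end{defn}

Equation \eqref{eq} says that the metric $e^{2u}|dx|^2$ has the same $Q$-curvature as the round sphere, and $V(R)$ is the volume of $B_R$ in this metric. Besides the spherical solutions $\log\frac{2\lambda}{1+\lambda^2|x-x_0|^2}$ there are many others of finite volume, the first of which were found by A. Chang-W. Chen \cite{CC}. Their structure is expressed through the potential
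\begin{align}\label{v}
v(x):=\frac{2}{|S^n|}\int_{\rn}\log\left(\frac{\jp y}{|x-y|}\right)e^{nu(y)}dy.
\end{align}
The following result is due to C. S. Lin for $n=4$, L. Martinazzi for even $n$, T. Jin, A. Maalaoui, L. Martinazzi and J. Xiong for $n=3$, and A. Hyder for all odd $n$.

\medskip
\noindent\textbf{Theorem A (\cite{Lin}, \cite{LM}, \cite{JMMX}, \cite[Theorem 1.2]{H})}
\emph{If $u$ solves \eqref{eq}-\eqref{finite}, then $u=v+P$ for a polynomial $P$ which is bounded from above and has degree at most $n-1$. As $|x|\to\infty$,
$$v(x)=-\frac{2V}{|S^n|}\log|x|+o(\log|x|),\qquad D^\beta v(x)\to0\quad\text{for }0<|\beta|\leq n-1.$$}

Converse statements were proven in \cite{WY}, \cite{HM}, \cite{H2}, every $V>0$ occurs when $n\geq5$ by \cite{H3}, and T. K\"onig-P. Laurain \cite{KL} extended the classification to metrics with a singular point. All these works concern finite volume. M. Li \cite[Theorem 2.2]{Li} obtained the decomposition for metrics of polynomial volume growth and finite total $Q$-curvature, but for \eqref{eq} the latter condition is again \eqref{finite}. X. Huang, D. Ye and F. Zhou \cite[Theorem 1.2]{HYZ} derived \eqref{finite} from the pointwise bound $u=O(\log|x|)$, which forces $P$ to be constant. In the plane, solutions of infinite area can be studied by Nevanlinna theory, see \cite{EGLX}, \cite{CLZ}, but this tool is not available for $n\geq3$.

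We ask how far \eqref{finite} can be relaxed in Theorem A, with no pointwise assumption on $u$, and what happens beyond that point. Our first result says that below the growth $R^{1/2}$ the polynomial determines the growth of the volume. We write $f\asymp g$ if $C^{-1}g\leq f\leq Cg$ for all large $R$.

\begin{thm}\label{thm-1}
Let $n\geq3$ and let $u$ be a solution of \eqref{eq} with $V(R)=O(R^\rho)$ for some $\rho\in(0,\frac12)$. Then $u=v+P$, where $v$ is given by \eqref{v} and $P$ is a polynomial of degree at most $n-1$, and
\begin{align}\label{law}
V(R)\asymp 1+\max_{|x|\leq R}P^+(x).
\end{align}
In particular \eqref{finite} holds if and only if $P$ is bounded from above. Otherwise $V(R)\asymp R^\sigma$ for a rational number $\sigma>0$.
\end{thm}

Thus growth like $\log R$, or like $R^\sigma$ with $\sigma<\frac12$ irrational, never occurs. The next theorem replaces \eqref{finite} in Theorem A by an optimal growth condition.

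\begin{thm}\label{thm-2}
For every $n\geq3$ there is a rational number $\rho_n>0$ with the following properties.
\begin{itemize}
\item[(i)] Every solution of \eqref{eq} with $V(R)=o(R^{\rho_n})$ has finite volume, and so satisfies all the conclusions of Theorem A.
\item[(ii)] There is a solution of \eqref{eq} with $V(R)\asymp R^{\rho_n}$.
\end{itemize}
We have $\rho_3=\rho_4=1$, and
\begin{align}\label{bounds}
(n-2)^{-n}\leq\rho_n\leq\left\lfloor\frac{n-1}{4}\right\rfloor^{-1}\left\lfloor\frac{n-1}{2}\right\rfloor^{3-n}\quad\text{for }n\geq5.
\end{align}
In particular $\log(1/\rho_n)=n\log n+O(n)$.
\end{thm}

The optimality statements rest on the following solutions of infinite volume.

\begin{thm}\label{thm-3}
\begin{itemize}
\item[(i)] For every $n\geq3$ there is a solution of \eqref{eq} with $V(R)\asymp R$.
\item[(ii)] Let $n\geq5$ and let $p\leq l\leq\frac{n-1}4$ and $k\leq\frac{n-1}2$ be positive integers such that $\sigma:=p/(lk^{n-3})<\frac12$. Then there is a solution with $V(R)\asymp R^\sigma$.
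\item[(iii)] For every $n\geq5$ there is a solution $u=v+P$ with $V(R)\asymp R^{1/2}$ and
$$P(x)=c-(x_1-x_{n-1}^2-x_n^2)^2-x_2^2-\dots-x_{n-2}^2,\quad c\in\R.$$
\end{itemize}
\end{thm}

By $(iii)$, Theorem \ref{thm-1} is false for $\rho=\frac12$ in every dimension $n\geq5$. By $(ii)$ with $k=1$, every rational $\sigma\in(0,\frac12)$ occurs in all sufficiently high dimensions. We leave two questions open for $n\geq5$: the exact value of $\rho_n$ within \eqref{bounds}, and the validity of \eqref{law} in the borderline case $V(R)=o(R^{1/2})$.

The proof of Theorem \ref{thm-1} starts from a Pohozaev identity, of the kind used in \cite{Xu}, which bounds $V(R)^2$ by an integral of $(x\cdot\nabla P)e^{nu}$. The difficulty is that for $\deg P\geq4$ an upper bound on $P$ gives no upper bound on $x\cdot\nabla P$; compare the discussion in \cite[Section 1]{HM}. We therefore correct the dilation field $x$ by a Lipschitz field adapted to $P$. It is built on finite sets by the curve selection lemma, and then globally by the Lipschitz selection theorem of C. Fefferman-P. Shvartsman \cite{FS}.

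Several classical ideas are also used. From the theory of entire functions we borrow canonical potentials, P\'olya peaks and the Phragm\'en-Lindel\"of estimate in a slit plane, see \cite{Hayman}, \cite{Levin}. The polynomials behind Theorem \ref{thm-3}$(ii)$ are modelled on the standard examples for \L ojasiewicz exponents, see \cite{Kollar}. The use of the Leray-Schauder theorem for \eqref{eq} goes back to \cite{WY}, \cite{HM}.

\section{Decomposition, regularity and a Pohozaev identity}

For a positive Radon measure $\mu$ on $\rn$ we set $m(R):=\mu(B_R)$ and
$$m^*(R):=\int\min\left\{1,\frac R{|y|}\right\}d\mu=\int_1^\infty\frac{m(Rs)}{s^2}ds,\qquad N(R):=\int\log\left(1+\frac R{\jp y}\right)d\mu.$$
Notice that $m(\lambda R)\leq\lambda m^*(R)$ for $\lambda\geq1$. We use the two potentials
$$v_\mu(x):=\int\log\frac{\jp y}{|x-y|}d\mu(y),\qquad \tilde v_\mu(x):=\int\left(\log\frac{\jp y}{|x-y|}-\frac{x\cdot y}{\jp y^2}\right)d\mu(y),$$
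the first when $m^*(1)<\infty$ and the second when $m(R)=O(R)$. If $m^*(1)<\infty$ they differ by a linear function, and
\begin{align}\label{N}
v_\mu\geq-N(R)\quad\text{in }B_R,\qquad N(R)\leq\int_1^\infty\frac{R\,m(t)}{t(t+R)}dt.
\end{align}
Whenever a function $u$ is given, $\mu$ denotes the measure $\frac2{|S^n|}e^{nu}dx$, so that $v=v_\mu$.

We also recall the estimate of Br\'ezis-Merle \cite{BM}, which follows from Jensen's inequality. If $\nu$ is a positive measure of mass at most $\beta$ and $0<s<1/\beta$, then
\begin{align}\label{BM}
\int_{B_1(x_0)}\exp\left(ns\int\log^+\frac1{|x-y|}d\nu(y)\right)dx\leq C(n,s\beta).
\end{align}

\begin{lem}\label{decomp}
Let $u$ be a function with $V(R)=O(R)$. Then $u$ solves \eqref{eq} if and only if $u-\tilde v_\mu$ is a polynomial of degree at most $n-1$. In this case $u$ is smooth.
\end{lem}
\begin{proof}
Let $G(x,y)$ be the integrand of $\tilde v_\mu$. With $\zeta:=|x-y|^2\jp y^{-2}-1$ we have $2G=\zeta-\log(1+\zeta)+(1-|x|^2)\jp y^{-2}$. From this formula and from $|x-y|\leq|x|+\jp y$ we get
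\begin{align}\label{G}
-\min\left\{\frac{2|x|}{\jp y},\frac{|x|^2}{2\jp y^2}\right\}\leq G(x,y)\leq C\frac{\jp x^2}{\jp y^2}+\log^+\frac{\jp y}{2|x-y|}.
\end{align}
The last term vanishes unless $\jp x\geq\jp y/2$. As $n\geq3$, it follows that $\int|G(x,y)|\jp x^{-2n}dx\leq C\jp y^{-2}$, which is $\mu$-integrable. Hence $\tilde v_\mu\in L_{\frac n2}(\rn)$.

We recall three facts from \cite[Section 2]{H}. For $\varphi\in\mathcal S(\rn)$ one has $|(-\Delta)^{\frac n2}\varphi|\leq C\jp x^{-2n}$. The kernel of $(-\Delta)^{\frac n2}$ in $L_{\frac n2}(\rn)$ consists of the polynomials of degree at most $n-1$. Finally $(-\Delta)^{\frac n2}\log\frac1{|x|}=\frac{(n-1)!}2|S^n|\delta_0$. Fubini's theorem now gives $(-\Delta)^{\frac n2}\tilde v_\mu=(n-1)!e^{nu}$, and the equivalence follows.

In any ball $B$, a solution $u$ is thus the sum of a smooth function and the logarithmic potential of $\mu|_B$. Taking $B$ small, \eqref{BM} gives $e^{nu}\in L^s_{loc}$ for all $s<\infty$, and smoothness follows by the bootstrap in \cite[Section 2.1]{H}.
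\end{proof}

For even $n$, a classical solution with $V(R)=O(R)$ automatically lies in $L_{\frac n2}(\rn)$. Indeed $u-\tilde v_\mu$ is then polyharmonic and $\int_{B_R}(u-\tilde v_\mu)^+dx=o(R^{2n})$, so the proof of \cite[Lemma A.6]{H} shows that it is a polynomial of degree at most $n-1$.

\begin{defn}
Let $H\in C^\infty(\rn)$. We call $\mu$ an $H$-measure if $m^*(1)<\infty$ and $\mu$ has a continuous density of the form $e^{n(v_\mu+H+c)}$ with $c\in\R$.
\end{defn}

For a vector field $Y$ we set
$$K_Y(x,y):=\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2},\qquad K_Y(x,x):=0.$$
Throughout the paper $\chi_L(x):=\min\{1,(2-|x|/L)^+\}$.

\begin{lem}\label{poho}
\begin{itemize}
\item[(i)] If $\mu$ is an $H$-measure and $Y$ is Lipschitz with compact support, then
\begin{align}\label{P1}
\frac12\iint K_Y\,d\mu\, d\mu=\int\left(Y\cdot\nabla H+\frac1n\diver Y\right)d\mu.
\end{align}
\item[(ii)] Let $Y$ be bounded and Lipschitz with $K_Y\geq0$, and let $\mu$ be any positive Radon measure with $m(R)=o(R^{1/2})$. Then
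$$\iint K_Y\,d\mu\, d\mu\leq\liminf_{L\to\infty}\iint K_{\chi_LY}\,d\mu\, d\mu.$$
If moreover $\mu$ is an $H$-measure, then
\begin{align}\label{P2}
\frac12\iint K_Y\,d\mu\, d\mu\leq\liminf_{L\to\infty}\int\chi_L\left(Y\cdot\nabla H+\frac1n\diver Y\right)d\mu.
\end{align}
\end{itemize}
\end{lem}
\begin{proof}
We have $v_\mu\in C^1$ and $\nabla v_\mu(x)=-\int\frac{x-y}{|x-y|^2}d\mu(y)$. Inserting this in $\int\diver(Ye^{n(v_\mu+H+c)})dx=0$ and symmetrizing in $x,y$ gives \eqref{P1}.

For $(ii)$ notice that
$$\left|K_{\chi_LY}(x,y)-\chi_L(x)K_Y(x,y)\right|\leq\|Y\|_{L^\infty}\frac{|\chi_L(x)-\chi_L(y)|}{|x-y|}.$$
The right-hand side vanishes unless one of the points, say $x$, lies in $B_{2L}$, and then it is at most $\frac CL\min\{1,L/|y|\}$. Its integral is therefore at most $Cm^*(L)^2/L\to0$, and the first inequality follows by monotone convergence. Since $\int|Y\cdot\nabla\chi_L|d\mu\leq Cm(2L)/L\to0$, \eqref{P2} follows from \eqref{P1}.
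\end{proof}

\begin{lem}\label{tauber}
Let $0<\sigma<1$. If $m(R)\leq CR^\sigma$ and $N(R)\geq C^{-1}R^\sigma$ for large $R$, then $m(R)\asymp R^\sigma$.
\end{lem}
\begin{proof}
Splitting the integral in \eqref{N} at $R/\Lambda$ and $\Lambda R$ we get $N(R)\leq C(\Lambda^{-\sigma}+\Lambda^{\sigma-1})R^\sigma+2m(\Lambda R)\log\Lambda$. It suffices to fix $\Lambda$ large.
\end{proof}

\section{Classification of solutions with slow volume growth}

In Sections \ref{s-conc}-\ref{s-proof} we let $u$ be as in Theorem \ref{thm-1}. By Lemma \ref{decomp} we have $u=v+P$ with $\deg P\leq n-1$, and $\mu$ is a $P$-measure. By Lemma \ref{growth} below there is a rational $\sigma\geq0$ such that
$$1+\max_{|x|\leq R}P^+\asymp R^\sigma.$$
We have to show that $m(R)\asymp R^\sigma$. The radius $R$ will be large, and constants $C$ may depend on $u$ but not on $R$ or on the parameter $\ve$ introduced below. We write $P=P^+-P^-$ and set
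$$A_R:=\left\{\tfrac R4\leq|x|\leq4R\right\},\qquad r_0:=R^{-n-1},\qquad\Theta(x,y):=\frac1{\log R}\log^+\frac R{\max\{|x-y|,r_0\}}.$$
Notice that $0\leq\Theta\leq n+2$ and that $|\nabla P|\leq CR^{n-2}$ in $B_{5R}$.

\subsection{Two bounds on the concentration of volume}\label{s-conc}

\begin{lem}\label{height}
For $|x|\leq2R$ we have
$$P(x)+\log R\int\Theta(x,y)d\mu(y)\leq N(3R)+C\log R.$$
\end{lem}
\begin{proof}
Since $\mu(B_{r_0}(x))\leq CR$, there is $x'\in B_{r_0}(x)$ with $u(x')\leq C\log R$. We always have $|x'-y|\leq3R+\jp y$, and $|x'-y|\leq2R^{1-\Theta(x,y)}$ if $\Theta(x,y)>0$. Therefore
$$\log\frac{\jp y}{|x'-y|}\geq\Theta(x,y)\log R-\log\left(1+\frac{3R}{\jp y}\right).$$
We integrate in $y$ and use $P(x)\leq P(x')+C=u(x')-v(x')+C$.
\end{proof}

\begin{lem}\label{tiny}
For $|x|\leq2R$ we have $\mu(B_{r_0}(x))\leq C+C\,m^*(R)/\log R$.
\end{lem}
\begin{proof}
Let $\tau(r):=\int_{|y-x|\geq r}\frac r{|y-x|}d\mu(y)$. Then
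$$\int_0^1\tau(r)\frac{dr}r\leq\int\min\left\{1,\frac1{|y-x|}\right\}d\mu(y)\leq Cm^*(R),$$
so there is $r\in[R^{-n-1},R^{-n}]$ with $\tau:=\tau(r)\leq Cm^*(R)/\log R$. Set $\beta:=\mu(B_r(x))$. Then $\mu(B_{2r}(x))\leq\beta+2\tau$.

We apply \eqref{P1} to $Y(y)=\chi_r(y-x)(y-x)$. Both $Y\cdot\nabla P$ and $\diver Y$ are bounded by $C$. If $|y-x|\leq|y'-x|$, then $K_Y(y,y')$ equals $1$ when $y'\in B_r(x)$, vanishes when $y\notin B_{2r}(x)$, and is bounded in absolute value by $Cr/|y'-x|$ otherwise. Hence $\beta^2\leq C(\beta+2\tau)(1+\tau)$, which gives $\beta\leq C(1+\tau)$.
\end{proof}

\subsection{A Lipschitz vector field adapted to the polynomial}

Fix a rational $\ve\in(0,\frac12]$ and set $h:=R^{-n-2}$. Given $\delta>0$ and a finite set $F\subset A_R$, we call a map $\zeta:F\to\rn$ \emph{admissible} if for all $x,y\in F$
\begin{itemize}
\item[(a)] $|\zeta(x)|\leq\ve R$;
\item[(b)] $(x+\zeta(x))\cdot\nabla P(x)\leq1+nP^+(x)-\delta P^-(x)$;
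\item[(c)] $|\zeta(x)-\zeta(y)|\leq(n+4)(|x-y|+h)$;
\item[(d)] $K_\zeta(x,y)\geq-\theta-\ve$ whenever $\theta\in\ve\mathbb Z\cap[0,n+3]$ and $|x-y|\geq R^{1-\theta}$.
\end{itemize}
The admissible maps on $F$ form a compact convex set, and their restrictions to subsets are admissible.

\begin{lem}\label{finite-sets}
For every $J\in\mathbb N$ there are $\delta>0$ and $R_0$ such that for $R\geq R_0$ every set $F\subset A_R$ with at most $J$ points carries an admissible map.
\end{lem}
\begin{proof}
It suffices to consider sets of exactly $J$ points. Let $\Sigma$ be the set of all $(1/R,\delta,x_1/R,\dots,x_J/R)$ such that $R\geq1$, $0<\delta\leq1$, the points $x_i\in A_R$ are distinct, and they carry no admissible map. This set is bounded, and it is semialgebraic by the Tarski-Seidenberg theorem. If the lemma is false, its closure contains a point whose first two coordinates vanish. By the Nash curve selection lemma \cite[Proposition 8.1.13]{BCR}, this point is the endpoint of an analytic arc in $\Sigma$. Using $R$ as the parameter, we obtain functions $\delta(R)\to0$ and $x_i(R)\in A_R$, given by convergent Puiseux series at $R=\infty$, such that $\{x_1(R),\dots,x_J(R)\}$ carries no admissible map for $\delta=\delta(R)$.

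We claim that nevertheless $\zeta(x_i):=Rx_i'(R)-x_i(R)$ is admissible for large $R$. If $f$ is a nonzero scalar or vector Puiseux series with leading exponent $a$, then
$$Rf'=af+o(|f|).$$
For $f=x_i$ we have $a=1$, which gives (a).

For $f=P(x_i)$ the left-hand side of (b) is $Rf'$. If $f$ is bounded, then $Rf'\to0$ and $\delta f\to0$. If $f\to+\infty$, then $a\leq n-1$ and $Rf'\leq nf$. If $f\to-\infty$, then $a>0$ and $Rf'\leq-\frac a2|f|\leq-\delta|f|$. So (b) holds.

Finally let $f=x_i-x_j$ with $i\neq j$. Then $a\leq1$ and $\zeta(x_i)-\zeta(x_j)=(a-1)f+o(|f|)$. This is at most $(n+4)|f|$ in norm if $a\geq-n-2$, and it is $o(h)$ otherwise, which gives (c). If $|f|\geq R^{1-\theta}$ for arbitrarily large $R$, then $a-1\geq-\theta$. Since $\theta$ takes finitely many values, (d) follows. This proves the claim, and we have a contradiction.
\end{proof}

Passing from finite sets to all of $A_R$ costs a dimensional factor in (c). We cannot afford such a factor in (d), and the next proposition avoids it for most pairs of points.

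\begin{prop}\label{field}
There are $\delta>0$ and $R_0$, depending on $\ve$, such that for every $R\geq R_0$ there exist a $C$-Lipschitz field $Z:\rn\to\rn$ and a Borel set $E\subset A_R\times A_R$ with $(\mu\otimes\mu)(E)\leq\ve\mu(A_R)^2$ satisfying
\begin{gather}
|Z|\leq2\ve R,\qquad(x+Z)\cdot\nabla P\leq2+nP^+-\delta P^-\qquad\text{in }A_R,\label{Z1}\\
K_Z(x,y)\geq-\Theta(x,y)-C\ve\qquad\text{for }(x,y)\in(A_R\times A_R)\setminus E,\ |x-y|\geq r_0.\label{Z2}
\end{gather}
\end{prop}
\begin{proof}
\emph{Step 1}. By Lemma \ref{sample} below there is a set $S\subset A_R$ with at most $J_0=J_0(n,\ve)$ points such that
$$E:=\left\{(x,y)\in A_R\times A_R:\ \dist(\{x,y\},S)>\ve|x-y|\right\}$$
has the required measure. We take $\delta$ and $R_0$ from Lemma \ref{finite-sets} with $J=J_0+(nJ_0+1)2^n$, and enlarge $R_0$ when needed.

For $F\subset A_R$ with at most $2^n$ points, let $\mathcal C_F\subset(\rn)^S$ be the set of restrictions to $S$ of admissible maps on $S\cup F$. These sets are compact and convex, and any $nJ_0+1$ of them have a common point by the choice of $J$. By Helly's theorem some $\zeta:S\to\rn$ lies in all of them.

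\emph{Step 2}. For $x\in A_R$ let $\Gamma(x)$ be the set of values at $x$ of the admissible extensions of $\zeta$ to $S\cup\{x\}$. It is nonempty, compact and convex. We give $A_R$ the metric $d(x,y):=|x-y|+h$ for $x\neq y$. By Step 1 and (c), on every set of at most $2^n$ points $\Gamma$ has a selection which is $(n+4)$-Lipschitz for $d$. Theorem \ref{FS} gives $Z_0:A_R\to\rn$ with
$$Z_0(x)\in\Gamma(x),\qquad|Z_0(x)-Z_0(y)|\leq C(|x-y|+h).$$
In particular $Z_0=\zeta$ on $S$, and $Z_0$ is admissible on $S\cup\{x\}$ for every $x\in A_R$.

On a maximal $h$-separated subset of $A_R$ the map $Z_0$ is $C$-Lipschitz in the usual sense. Let $Z$ be a $C$-Lipschitz extension to $\rn$ of this restriction. Then $|Z-Z_0|\leq Ch$ in $A_R$. Since $h|\nabla P|\leq CR^{-4}$ there, (a) and (b) imply \eqref{Z1}.

\emph{Step 3}. Let $(x,y)$ be as in \eqref{Z2}. By symmetry we can assume that $|y-s|\leq\ve|x-y|$ for some $s\in S$. Write $\Theta=\Theta(x,y)$ and choose $\theta\in\ve\mathbb Z$ with $\Theta+\ve\leq\theta\leq\Theta+2\ve$. For large $R$ we have $|x-s|\geq\frac12|x-y|\geq\frac12R^{1-\Theta}\geq R^{1-\theta}$, so (d) gives $K_{Z_0}(x,s)\geq-\Theta-3\ve$. Moreover $h\leq\ve|x-y|$, and hence
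$$|(Z(x)-Z(y))-(Z_0(x)-Z_0(s))|+|(x-y)-(x-s)|\leq C\ve|x-y|.$$
As $Z$ is $C$-Lipschitz, we get $|K_Z(x,y)-K_{Z_0}(x,s)|\leq C\ve$, and \eqref{Z2} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-1}}\label{s-proof}

We set
$$\bar m(R):=\frac1{\log R}\int_1^{R/2}m(t)\frac{dt}t.$$
By the monotonicity of $m$ and by \eqref{N},
\begin{align}\label{mbar}
\bar m(R)\leq m(R/2),\qquad N(3R)\leq\bar m(R)\log R+6m^*(R).
\end{align}
The next lemma is the main estimate. The size of the coefficient $\frac12$ will matter.

\begin{lem}\label{key}
Let $\ve\in(0,\frac12]$ be rational and let $R$ be large, depending on $\ve$. If $\psi$ is a Lipschitz function supported in $\{\frac R2\leq|x|\leq2R\}$ with $0\leq\psi\leq1$ and $|\nabla\psi|\leq\frac4R$, then
$$\int\psi\,x\cdot\nabla P\,d\mu\leq\frac12\bar m(R)\int\psi\,d\mu+C\big(R^\sigma+\ve m^*(R)\big)\mu(A_R).$$
\end{lem}
\begin{proof}
Let $Z$, $E$, $\delta$ be given by Proposition \ref{field}. We write $x=(x+Z)-Z$. Using \eqref{Z1}, and \eqref{P1} for the $C$-Lipschitz field $\psi Z$, we get
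\begin{align}\label{k1}
\int\psi\,x\cdot\nabla P\,d\mu\leq CR^\sigma\mu(A_R)-\delta\int\psi P^-d\mu-\frac12\iint K_{\psi Z}\,d\mu\, d\mu.
\end{align}
Since $|Z|\leq2\ve R$ in $A_R$, we have $K_{\psi Z}(x,y)\geq\psi(x)K_Z(x,y)-C\ve$ for $x,y\in A_R$. For the same reason $|K_{\psi Z}(x,y)|\leq C\ve\min\{1,R/|y|\}$ for $x\in\supp\psi$ and $y\notin A_R$. Therefore
$$-\iint K_{\psi Z}\,d\mu\, d\mu\leq-\iint_{A_R\times A_R}\psi(x)K_Z(x,y)\,d\mu\, d\mu+C\ve m^*(R)\mu(A_R).$$
On $E$ and on $\{|x-y|<r_0\}$ we use $|K_Z|\leq C$, together with Lemma \ref{tiny}. Elsewhere we use \eqref{Z2}. If $\log R\geq1/\ve$, this gives
\begin{align*}
-\iint K_{\psi Z}\,d\mu\, d\mu&\leq\int\psi(x)\int\Theta(x,y)d\mu(y)\,d\mu(x)+C(1+\ve m^*(R))\mu(A_R)\\
&\leq\int\psi\left(\bar m(R)+\frac{P^-}{\log R}\right)d\mu+C(1+\ve m^*(R))\mu(A_R),
\end{align*}
where the second inequality comes from Lemma \ref{height} and \eqref{mbar}. We insert this in \eqref{k1} and take $\log R\geq1/\delta$.
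\end{proof}

We now prove the theorem in four steps. In the first three we assume, for a contradiction, that $m(R)/R^\sigma$ is unbounded as $R\to\infty$.

\medskip
\noindent\emph{Step 1}. We choose exponents $\sigma\leq a<b<\frac12$ such that $m(R)/R^a$ is unbounded and $m(R)/R^b\to0$, as follows. If $\sigma=0$ and $m(R)=O(R^{1/10})$, we take $a=0$ and $b=\frac18$. Otherwise we take $b\in(\rho,\frac12)$, with $a=\sigma$ if $\sigma>0$ and $a=\frac1{10}$ if $\sigma=0$.

For $\tau>0$ let $T=T_\tau$ be a maximum point of $m(r)/(r^a+\tau r^b)$ on $[1,\infty)$. The maximum tends to infinity as $\tau\to0$, so $m(T)/T^a\to\infty$. With $\omega(s):=\max\{s^a,s^b\}$ we have
\begin{align}\label{peak}
m(r)\leq m(T)\omega(r/T),\quad m^*(r)\leq2m(T)\omega(r/T),\quad r^\sigma\leq T^a\omega(r/T)\qquad\text{for }r\geq1.
\end{align}
Set $\phi(r):=\min\{1,T/r\}$. The annuli $A_{2^j}$ have bounded overlap and $2b<1$, so
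\begin{align}\label{sum}
\sum_{j\geq1}\phi(2^j)\,\omega(2^j/T)\,\mu(A_{2^j})\leq Cm(4T)+Cm(T)\sum_{2^j>T}(2^j/T)^{2b-1}\leq Cm(T).
\end{align}
Here and below the constants do not depend on $T$.

\medskip
\noindent\emph{Step 2}. The field $Y(x)=\phi(|x|)x$ is the nearest point projection onto $\overline{B_T}$. Hence $K_Y\geq0$, $K_Y=1$ a.e. in $B_T\times B_T$, and $\diver Y\leq n\phi$. We apply \eqref{P2} along $L=2^i$, and write
$$\chi_{2^i}=\chi_{2^{j_0}}+\sum_{j_0<j\leq i}\psi_j,\qquad\psi_j:=\chi_{2^j}-\chi_{2^{j-1}}.$$
We fix $j_0\geq1/\ve$, depending on $\ve$ but not on $T$, so large that for $j>j_0$ Lemma \ref{key} applies with $R=2^j$ and $\psi=\psi_j\phi/(2\phi(2^j))$. Using \eqref{peak} and \eqref{sum} to add up the error terms, we obtain
\begin{align}\label{main}
\frac12m(T)^2\leq I+C_\ve+C\big(T^a+\ve m(T)\big)m(T),\qquad I:=\frac12\sum_{j>j_0}\bar m(2^j)\int\psi_j\phi\,d\mu,
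\end{align}
where $C_\ve:=\int\chi_{2^{j_0}}|x\cdot\nabla P|d\mu$.

\medskip
\noindent\emph{Step 3}. If $a>0$, then \eqref{peak} gives $\bar m(r)\leq m(T)\omega(r/T)/(a\log r)$, and so $I\leq C\ve m(T)^2$ by \eqref{sum}. If $a=0$, then $b=\frac18$. By \eqref{mbar} we have $\bar m(2^j)\leq m(|x|)$ on $\supp\psi_j$. Since $m$ is continuous, $\int_{B_r}m(|x|)d\mu=\frac12m(r)^2$, and hence
$$I\leq\frac12\int\phi(|x|)\,m(|x|)\,d\mu=\frac14\int_1^\infty\frac{m(Ts)^2}{s^2}ds\leq\frac{m(T)^2}{4(1-2b)}=\frac13m(T)^2.$$
In both cases we divide \eqref{main} by $m(T)^2$ and let $\tau\to0$. We find $\frac12\leq\frac13+C\ve$, which is false for small $\ve$. Therefore $m(R)=O(R^\sigma)$.

\medskip
\noindent\emph{Step 4}. The lower bound is trivial if $\sigma=0$. If $\sigma>0$, Lemma \ref{height} gives $N(R)\geq C^{-1}R^\sigma$ for large $R$. Then $\sigma\leq\rho$ by \eqref{N}, and Lemma \ref{tauber} completes the proof. \hfill$\square$

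\subsection{Proof of Theorem \ref{thm-2}}

We use Theorem \ref{thm-3}, whose proof in Section \ref{s-ex} does not depend on Theorem \ref{thm-2}.

Let $n\geq5$, and consider the set of all $\sigma\in(0,\frac12)$ for which some solution has $V(R)\asymp R^\sigma$. By Theorem \ref{thm-1} and Lemma \ref{growth} it is a finite set of rational numbers, none smaller than $(n-2)^{-n}$. By Theorem \ref{thm-3}$(ii)$ it contains the right-hand side of \eqref{bounds}. Let $\rho_n$ be its minimum. If $V(R)=o(R^{\rho_n})$, then Theorem \ref{thm-1} gives $V(R)\asymp R^\sigma$ with $0\leq\sigma<\rho_n$, so $\sigma=0$.

For $n=3,4$ the theorem follows from Theorem \ref{thm-3}$(i)$ and the next proposition.

\begin{prop}
If $n\in\{3,4\}$ and $u$ solves \eqref{eq} with $V(R)=o(R)$, then \eqref{finite} holds.
\end{prop}
\begin{proof}
By Lemma \ref{decomp} we have $u=\tilde v_\mu+\tilde P$ with $\deg\tilde P\leq3$. By \eqref{G}, $\tilde v_\mu\geq-CR\log R$ in $B_{3R}$. Choosing $x'$ as in the proof of Lemma \ref{height}, we get $\tilde P\leq CR\log R$ in $B_R$. Hence $\tilde P$ is the sum of an affine function and $-q$, where $q\geq0$ is a quadratic form. We split $x=(x',x'')$ orthogonally, so that $q$ is a positive definite form in $x'$. Either group of variables may be empty. For $p\in\rn$ and $t>0$ set
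$$U(p,t):=-u(p)-q(p)+\frac12\int\log\left(1+\frac{t^2}{|y-p|^2}\right)d\mu(y).$$
Write $D(y):=t^2+|y-p|^2$ and $Y(y):=(y-p)/D(y)$. Up to an affine function of $p$, $U$ equals $\int\big(\frac12\log\frac{D(y)}{\jp y^2}+\frac{p\cdot y}{\jp y^2}\big)d\mu$. So $U$ is smooth and, for a constant vector $b$,
\begin{gather}
U_t=\int\frac tD\,d\mu,\qquad\nabla_pU=b+\int\left(\frac y{\jp y^2}-Y(y)\right)d\mu,\label{dU}\\
\nabla u(x)=-\nabla q(x)-\nabla_pU(p,t)-\int\left(\frac{x-y}{|x-y|^2}+Y(y)\right)d\mu(y).\label{du}
\end{gather}

\noindent\emph{Step 1}. We claim that
\begin{align}\label{HJ}
U_t^2+4\int\frac qD\,d\mu\leq|\nabla_pU|^2+\frac2tU_t\qquad\text{whenever }p'=0.
\end{align}
Fix $p$ and $t$, and let $Y_L:=\chi_LY$ and $\xi_L:=\int Y_Ld\mu$ with $L$ large. We insert \eqref{du} in $\int(Y_L\cdot\nabla u+\frac1n\diver Y_L)d\mu=0$ and symmetrize. Since $Y\cdot\nabla q=2q/D$ and $\diver Y\leq n/D$, we get
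\begin{align}\label{HJ1}
\frac12\iint J_L\,d\mu\, d\mu+\frac12|\xi_L|^2+2\int\chi_L\frac qD\,d\mu\leq-\xi_L\cdot\nabla_pU+\frac{U_t}t+o(1)
\end{align}
as $L\to\infty$, where
\begin{align*}
J_L&:=K_{Y_L}+Y_L(x)\cdot Y(y)+Y(x)\cdot Y_L(y)-Y_L(x)\cdot Y_L(y)\\
&\phantom{:}=Y_L(x)\cdot\left(\frac{x-y}{|x-y|^2}+Y(y)\right)+Y_L(y)\cdot\left(\frac{y-x}{|x-y|^2}+Y(x)-Y_L(x)\right).
\end{align*}
On $B_L\times B_L$ a direct computation gives, with $\hat x=x-p$ and $\hat y=y-p$,
$$J_L=\frac1{D(x)D(y)}\left(t^2+2\,\frac{|\hat x|^2|\hat y|^2-(\hat x\cdot\hat y)^2}{|x-y|^2}\right)\geq\frac{t^2}{D(x)D(y)}.$$
For the remaining pairs we can assume $|x|\leq|y|$ and $|y|\geq L$. Then $J_L=0$ unless $|x|\leq2L$, and $|J_L|\leq C|y|^{-2}$. Indeed, if $|x|\geq|y|/2$, both points have norm comparable to $L$ and we use the first expression for $J_L$. If $|x|\leq|y|/2$ we use the second one: its first bracket is $O(\jp x|y|^{-2})$, and $Y_L(y)\neq0$ implies $Y_L(x)=Y(x)$. These pairs therefore contribute at most
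$$Cm(2L)\int_{|y|\geq L}|y|^{-2}d\mu=o(L)\,o(1/L)=o(1).$$
Now \eqref{HJ} follows from \eqref{HJ1} and $-\xi_L\cdot\nabla_pU\leq\frac12|\xi_L|^2+\frac12|\nabla_pU|^2$.

\medskip
\noindent\emph{Step 2}. By \eqref{HJ} the function $|y'|^2\jp y^{-2}$ is $\mu$-integrable, and hence so is $|y'|\jp y^{-2}$. Thus $\nabla_{p'}U=\beta-\int\frac{y'-p'}{D}d\mu$ for a constant vector $\beta$. Replacing $u$ by $u(\cdot+x_0)$ leaves $q$ unchanged and replaces $U(p,t)$ by $U(p+x_0,t)+q(p+x_0)-q(p)$. This adds $\nabla q(x_0)$ to $\beta$, so we can assume $\beta=0$.

Let $p'=0$ and $|p|\leq t$. Then $D(y)\geq\frac13(t^2+|y|^2)$, so $\int D^{-1}d\mu\to0$ as $t\to\infty$, uniformly in $p$. For $t$ larger than some $t_0\geq 2$ we therefore have
$$|\nabla_{p'}U|^2\leq\int\frac{d\mu}D\int\frac{|y'|^2}Dd\mu\leq4\int\frac qD\,d\mu.$$
With \eqref{HJ} this gives $U_t\leq|\nabla_{p''}U|+2/t$. We define a curve $p(t)$ in $\{p'=0\}$ by
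$$\frac{dp}{dt}=-\frac{\nabla_{p''}U}{\sqrt{|\nabla_{p''}U|^2+t^{-2}}},\qquad p(t_0)=0.$$
Then $|p(t)|\leq t$ and $\frac d{dt}U(p(t),t)\leq U_t-|\nabla_{p''}U|+\frac1t\leq\frac3t$. Hence $U(p(t),t)\leq C\log t$.

\medskip
\noindent\emph{Step 3}. Since $m(t+1)\leq Ct$, there is $x\in B_1(p(t))$ with $u(x)\leq C\log t$. Also $q(x)\leq C$, and $|y-x|\leq3t$ for $y\in B_t$. The definition of $U$ gives
$$U(x,t)\geq\tfrac12\log\left(\tfrac{10}9\right)m(t)-C\log t.$$
By \eqref{dU}, in $B_{2t}$ we have $|\nabla_pU(\cdot,t)|\leq C+C\int\min\{\jp y^{-1},t\jp y^{-2}\}d\mu\leq C\log t$. So $U(x,t)\leq U(p(t),t)+C\log t\leq C\log t$, and we conclude that $m(t)\leq C\log t$. By Theorem \ref{thm-1} the volume is finite.
\end{proof}

\section{Solutions with infinite volume}\label{s-ex}

\subsection{An existence result for symmetric weights}

Let $n\geq5$ and write $x=(x_1,\dots,x_{n-2},z)$ with $z\in\R^2$. A function or measure is called \emph{invariant} if it is invariant under the rotations of $z$. We fix a positive definite diagonal matrix $W$ and a polynomial $\Phi\geq0$.

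\begin{prop}\label{exist}
Let $\sigma\in(0,\frac12)$. Let $H\leq C\jp x$ be a smooth invariant function such that
\begin{gather}
Wx\cdot\nabla H<0\quad\text{on }\{z=0\}\setminus\{0\},\label{H1}\\
Wx\cdot\nabla H\leq C_0+C_0(1-2\sigma)\jp x^\sigma-C_0^{-1}\Phi\quad\text{in }\rn.\label{H2}
\end{gather}
Then there is an invariant $H$-measure with $m(1)=\frac12$ and
\begin{align}\label{apriori}
m(R)^2+\int_{B_R}\Phi\,d\mu\leq C_1R^{2\sigma}\quad\text{for }R\geq1,
\end{align}
where $C_1$ depends only on $n$, $W$ and $C_0$.
\end{prop}

We shall use the bounded fields
$$Y_R:=\phi_RWx,\qquad\phi_R:=\left(1+R^{-2}\,x\cdot Wx\right)^{-1/2}.$$
The matrix $DY_R$ is symmetric and $\phi_R^3W\leq DY_R\leq\phi_RW$. Hence $K_{Y_R}\geq0$, $K_{Y_R}\geq C^{-1}$ a.e. in $B_R\times B_R$, and $\diver Y_R\leq C\phi_R$.

\begin{lem}\label{compact}
Let $H_j\to H$ in $C^1_{loc}$, where $H$ is smooth and satisfies \eqref{H1}. Let $\mu_j=e^{n(v_j+H_j+c_j)}dx$, $v_j=v_{\mu_j}$, be invariant $H_j$-measures with $\mu_j(B_1)\leq\frac12$ which satisfy \eqref{apriori} with the same $C_1$ and $\sigma$. Assume that either $\sigma<\frac12$, or $\sigma=\frac12$ and $\Phi=|x|^2$ on $\{z=0\}$. Then $c_j\leq C$ and the $v_j$ are locally uniformly bounded.

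If moreover $\mu_j(B_1)=\frac12$ for all $j$, then $|c_j|\leq C$, and along a subsequence the densities converge locally uniformly to the density of an $H$-measure.
\end{lem}
\begin{proof}
Let $g_j(x):=\int\log^+\frac1{|x-y|}d\mu_j(y)$. For $x$ in a bounded set, the integrands of $v_j$ and $g_j$ differ by at most $C/\jp y$. So $v_j-g_j$ is locally uniformly bounded. Since $g_j\geq0$ and $\mu_j(B_1)\leq\frac12$, we get $c_j\leq C$. It suffices to bound $g_j$ along a subsequence, so we can assume that $\mu_j\rightharpoonup\mu$ and that $c_j$ is either bounded or tends to $-\infty$.

Suppose that $\mu(\{x_0\})<1$. Then $\mu_j(B)\leq\beta<1$ for a small ball $B$ around $x_0$ and large $j$. By \eqref{BM} the densities are bounded in $L^s$ near $x_0$ for some $s>1$. By H\"older's inequality the $g_j$ are bounded near $x_0$. It remains to exclude atoms of mass at least $1$.

Let $c_j$ be bounded. Such an atom at $x_0$ would give $\liminf g_j(x)\geq\log^+\frac1{|x-x_0|}$. Then $\mu_j(B_1(x_0))\to\infty$ by Fatou's lemma, contradicting \eqref{apriori}.

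Let $c_j\to-\infty$. Then $\mu$ vanishes near every point where the $g_j$ are bounded, so $\mu=\sum a_i\delta_{\xi_i}$ is a locally finite sum with $a_i\geq1$. By invariance $\xi_i\in\{z=0\}$. If $\sigma=\frac12$, then \eqref{apriori} gives $|\xi_i|^2=\Phi(\xi_i)\leq C(1+|\xi_i|)$, so the sum is finite. In both cases $m(R)=o(R^{1/2})$.

We apply \eqref{P1} to $\mu_j$, with a smooth compactly supported field $\tilde Y$ which equals the constant $(\chi_LY_1)(\xi_i)$ near each $\xi_i$. The kernel $K_{\tilde Y}$ is bounded, and it is continuous at every point of $\supp(\mu\otimes\mu)$. It vanishes unless one of the points, say $x$, is in $\supp\tilde Y$, and is then $O(1/\jp y)$. So \eqref{apriori} allows us to pass to the limit, and we find
$$\sum_ia_i\big(\chi_L\phi_1\,Wx\cdot\nabla H\big)(\xi_i)=\frac12\iint K_{\chi_LY_1}d\mu\, d\mu.$$
By Lemma \ref{poho}$(ii)$ the lower limit of the right-hand side as $L\to\infty$ is nonnegative. In view of \eqref{H1}, the only possible atom is the origin. This is excluded too, because $\mu(B_1)\leq\frac12$.

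Thus the $v_j$ are locally uniformly bounded, and then so are the densities and $\nabla v_j$. If $\mu_j(B_1)=\frac12$, then $c_j$ is bounded. The last assertion follows from the Arzel\`a-Ascoli theorem, since by \eqref{apriori} the tails of the integrals defining $v_j$ are uniformly small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
For $\ve>0$ set $H_\ve:=H-\ve|x|^2$.

\emph{Step 1}. Let $\mu$ be a finite $H_\ve$-measure and let $A:=\sup_{R\geq1}m(R)/R^\sigma<\infty$. We apply \eqref{P2} to $Y_R$ with $R\geq 1$ and use \eqref{H2}. As $\phi_R$ is comparable to $\min\{1,R/|x|\}$, we get
$$m(R)^2+\int_{B_R}(\Phi+\ve|x|^2)d\mu\leq C\int\min\left\{1,\frac R{|x|}\right\}\big(1+(1-2\sigma)\jp x^\sigma\big)d\mu.$$
The right-hand side is at most
$$Cm^*(R)+C(1-2\sigma)R^\sigma\int_1^\infty m(Rs)s^{\sigma-2}ds\leq CAR^{2\sigma},$$
with $C=C(n,W,C_0)$. Hence $A^2\leq CA$. This proves \eqref{apriori} for $\mu$, and also $\ve\int_{B_R}|x|^2d\mu\leq CR$. Summing over dyadic annuli, we get
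\begin{align}\label{tail}
\mu(\rn\setminus B_R)\leq\frac C{\ve R}\quad\text{for }R\geq1.
\end{align}

\emph{Step 2}. Fix $\ve$. Let $X$ be the Banach space of invariant continuous functions $w$ with $\|w\|:=\sup|w|/\jp x<\infty$. Define
$$\mathcal Tw:=v_{\nu_w},\qquad\nu_w:=\frac{e^{n(w+H_\ve)}dx}{2\int_{B_1}e^{n(w+H_\ve)}dy}.$$
For $w$ in a bounded set, the density of $\nu_w$ is at most $Ce^{-\ve|x|^2}$, so $|\nabla\mathcal Tw|\leq C$ and $|\mathcal Tw|\leq C\log(2+|x|)$. With dominated convergence this shows that $\mathcal T:X\to X$ is continuous and compact.

Let $w=t\mathcal Tw$ with $0<t\leq1$. Then $\mu:=t\nu_w$ is a finite invariant $H_\ve$-measure with $v_\mu=w$ and $m(1)=\frac t2$. By Step 1 and Lemma \ref{compact}, its constant $c$ is bounded from above and $w$ is locally bounded, uniformly in $w$ and $t$. By \eqref{tail} the total mass is bounded. Hence $|w-g|\leq C\log(2+|x|)$, where $g(x):=\int\log^+\frac1{|x-y|}d\mu(y)$. Since $H_\ve\leq C\jp x-\ve|x|^2$, the density of $\mu$ is at most $Ce^{ng}$.

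For $x_0$ outside a fixed ball, \eqref{tail} gives $\mu(B_2(x_0))\leq\frac14$. Then the density is bounded in $L^2(B_1(x_0))$ by \eqref{BM}, and so $g(x_0)\leq C$. Altogether $\|w\|\leq C$. By the Leray-Schauder theorem \cite[Theorem 11.3]{GT}, $\mathcal T$ has a fixed point.

\emph{Step 3}. We have found invariant $H_\ve$-measures satisfying $m(1)=\frac12$ and \eqref{apriori}. We let $\ve\to0$ and apply Lemma \ref{compact}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-3}}

If $H$ is a polynomial of degree at most $n-1$ and $\mu$ is an $H$-measure, then $\mu=\frac2{|S^n|}e^{nu}dx$ with $u=v_\mu+H+\mathrm{const}$, and $u$ solves \eqref{eq} by Lemma \ref{decomp}. This will be used for $(ii)$ and $(iii)$.

\medskip
\noindent\emph{Proof of $(i)$}. The $1$-Lipschitz functions $w$ on $\R^{n-1}$ with $w(0)=0$ form a compact convex subset of $C^0_{loc}$. Let $\nu_w$ be the probability measure on $\R^{n-1}$ proportional to $e^{n(w(\eta)-|\eta|^2)}d\eta$. The map $w\mapsto\int(|\eta|-|\cdot-\eta|)d\nu_w(\eta)$ sends this set continuously into itself, so it has a fixed point $w$ by the Schauder-Tychonoff theorem. For $x=(\xi,x_n)$, $y=(\eta,y_n)$ and $G$ as in \eqref{G} we have
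$$\int_\R G(x,y)dy_n=\pi\left(\jp\eta-|\xi-\eta|-\frac{\xi\cdot\eta}{\jp\eta}\right).$$
So for $\mu:=\frac1\pi\nu_w\otimes dx_n$ the function $\tilde v_\mu(x)-w(\xi)$ is affine. Let $u(x):=w(\xi)-|\xi|^2+c$, with $c$ chosen so that $\mu=\frac2{|S^n|}e^{nu}dx$. Then $V(R)\asymp R$, and $u$ solves \eqref{eq} by Lemma \ref{decomp}.

\medskip
\noindent\emph{Proof of $(ii)$}. Set $q_j:=x_j-x_{j+1}^k$ for $1\leq j\leq n-3$, $q_{n-2}:=x_{n-2}-|z|^{2l}$, and
$$\Phi:=\sum_{j=1}^{n-2}q_j^2,\qquad H:=|z|^{2p}-\Phi,\qquad W:=\diag\left(1,k^{-1},\dots,k^{3-n},\frac{k^{3-n}}{2l},\frac{k^{3-n}}{2l}\right).$$
Then $\deg H\leq n-1$ and
$$Wx\cdot\nabla H=\sigma|z|^{2p}-2\sum_jk^{1-j}q_j^2.$$
On $\{z=0\}$ the $q_j$ vanish together only at the origin, so \eqref{H1} holds. From $|x_{j+1}|^k\leq|x_j|+\sqrt\Phi$, $|z|^{2l}\leq|x_{n-2}|+\sqrt\Phi$ and $p\leq l$ we get, by induction,
$$|z|^{2p}\leq|x_1|^\sigma+C(1+\sqrt\Phi).$$
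This implies \eqref{H2} and $H\leq C\jp x^\sigma$. On $\{\Phi=0,\ |z|\geq1\}$ we have $H=x_1^\sigma$ and $|x|\leq Cx_1$. Hence $\max_{|x|\leq R}H\asymp R^\sigma$. Proposition \ref{exist} gives a solution $u=v+H+\mathrm{const}$ with $V(R)=O(R^\sigma)$, and $V(R)\asymp R^\sigma$ by Theorem \ref{thm-1}.

\medskip
\noindent\emph{Proof of $(iii)$}. \emph{Step 1}. Let
$$\Phi:=(x_1-|z|^2)^2+x_2^2+\dots+x_{n-2}^2,\qquad W:=\diag(1,\dots,1,\tfrac12,\tfrac12),$$
so that $Wx\cdot\nabla\Phi=2\Phi$. Take $\sigma_j\uparrow\frac12$ and $H_j:=(1-2\sigma_j)\jp z^{2\sigma_j}-\Phi$. The functions $H_j$ and their limit $-\Phi$ satisfy \eqref{H1}. Moreover
$$Wx\cdot\nabla\jp z^{2\sigma_j}\leq\jp z^{2\sigma_j}\leq2+\jp x^{\sigma_j}+\Phi,$$
so $H_j$ satisfies \eqref{H2} with $\sigma=\sigma_j$ and $C_0=2$. Proposition \ref{exist} gives $H_j$-measures $\mu_j=e^{n(v_j+H_j+c_j)}dx$ with $\mu_j(B_1)=\frac12$ and
\begin{align}\label{unif}
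\mu_j(B_R)^2+\int_{B_R}\Phi\,d\mu_j\leq C_1R^{2\sigma_j}\leq C_1R\quad\text{for }R\geq1.
\end{align}
By Lemma \ref{compact} we have $|c_j|\leq C$, and along a subsequence $\mu_j$ converges to a $(-\Phi)$-measure $\mu$ with $m(R)\leq CR^{1/2}$. By Lemma \ref{tauber} it remains to prove that $N(R)\geq C^{-1}R^{1/2}$ for large $R$. The constants below do not depend on $j$.

\medskip
\noindent\emph{Step 2}. For $y\in\rn$ set $s:=\jp y$ and $\kappa:=1+\Phi(y)/s$. We claim that
\begin{align}\label{kappa}
0\leq s-y_1\leq6\kappa,\qquad|y-se_1|^2\leq2s(s-y_1)\leq12s\kappa.
\end{align}
Indeed $s^2-y_1^2\leq y_1+2(1+\Phi)$. If $y_1\geq0$, we divide by $s+y_1\geq s$. If $y_1<0$, then $y_1^2\leq\Phi$, so $s^2\leq3(1+\Phi)$ and $s-y_1\leq2s\leq6\kappa$.

For $t>0$ consider the ball of radius $(1+t)^{-1/2}$ around $te_1+\sqrt t\,e_n$. In this ball $H_j\geq(1-2\sigma_j)t^{\sigma_j}-C$. By \eqref{unif} and $c_j\geq-C$, the ball contains a point $\xi$ with
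$$-v_j(\xi)\geq(1-2\sigma_j)t^{\sigma_j}-C\log(2+t).$$
Since $|\xi_1-t|\leq1$ and $|\xi-te_1|^2\leq C(1+t)$, \eqref{kappa} gives $|\xi-y|^2\leq(t-s)^2+C\kappa(t+s)$. We put $t=\tau^2$ with $\tau>0$ and use $(t-s)^2\geq(\tau-\sqrt s)^2(t+s)$. This gives
\begin{align}\label{obstacle}
(1-2\sigma_j)\tau^{2\sigma_j}-C\log(2+\tau)\leq\int\left[\log\left|1-\frac{\tau^2}s\right|+\frac12\log\left(1+\frac{C\kappa}{(\tau-\sqrt s)^2}\right)\right]d\mu_j(y).
\end{align}

\noindent\emph{Step 3}. For $R\geq2$ we integrate \eqref{obstacle} against the probability measure $d\pi_R:=\frac{2\sqrt R\,d\tau}{\pi(\tau^2+R)}$ on $(0,\infty)$. The Poisson formula for the upper half-plane, at the point $i\sqrt R$, gives
$$\int\tau^{2\sigma_j}d\pi_R=\frac{R^{\sigma_j}}{\cos\pi\sigma_j},\qquad\int\log\left|1-\frac{\tau^2}s\right|d\pi_R=\log\left(1+\frac Rs\right),$$
$$\frac12\int\log\left(1+\frac{C\kappa}{(\tau-\sqrt s)^2}\right)d\pi_R\leq\log\frac{s+(\sqrt R+\sqrt{C\kappa})^2}{s+R}\leq C\frac{\kappa\sqrt R}{s+R}.$$
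Fubini's theorem applies, because $\int\big|\log|1-\tau^2/s|\big|d\pi_R\leq C\sqrt{R/s}$, which is $\mu_j$-integrable as $\sigma_j<\frac12$. By \eqref{unif} we have $\int_{B_r}\kappa\,d\mu_j\leq C\sqrt r$ for $r\geq1$, and hence $\int\frac{\kappa\sqrt R}{s+R}d\mu_j\leq C$. Finally $\cos\pi\sigma_j\leq\frac\pi2(1-2\sigma_j)$. Altogether
$$\int\log\left(1+\frac R{\jp y}\right)d\mu_j\geq\frac2\pi R^{\sigma_j}-C\log R.$$
We let $j\to\infty$, using \eqref{unif} for the tails, and obtain $N(R)\geq\frac2\pi R^{1/2}-C\log R$. \hfill$\square$

\appendix
\section{Appendix}

We use the following finiteness principle.

\begin{thm}[{\cite[Theorem 1.1]{FS}}]\label{FS}
Let $(\mathcal M,d)$ be a metric space, and for $x\in\mathcal M$ let $\Gamma(x)\subset\rn$ be nonempty, compact and convex. Suppose that on every subset of $\mathcal M$ with at most $2^n$ points there is a $\lambda$-Lipschitz map $f$ with $f(x)\in\Gamma(x)$. Then there is a $\gamma\lambda$-Lipschitz map $f:\mathcal M\to\rn$ with $f(x)\in\Gamma(x)$ for all $x$, where $\gamma$ depends only on $n$.
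\end{thm}

The next lemma is a standard application of the curve of tangency, compare \cite{HP}.

\begin{lem}\label{growth}
Let $d\geq3$ and let $P$ be a real polynomial on $\rn$ of degree at most $d$. Then $1+\max_{|x|\leq R}P^+\asymp R^\sigma$, where $\sigma\geq0$ and $\sigma/2$ is a rational number with denominator at most $2(d-1)^n$. In particular $\sigma=0$ or $\sigma\geq(d-1)^{-n}$.
\end{lem}
\begin{proof}
Let $D:=2(d-1)^n$. For $s\in\mathbb C$ the set
$$\Gamma_s:=\{(x,\theta)\in\mathbb C^{n+1}:\ \nabla P(x)=\theta x,\ x_1^2+\dots+x_n^2=s\}$$
has at most $D$ irreducible components, by B\'ezout's inequality \cite[Example 12.3.1]{Fulton}. On each of them $dP=\theta\,x\cdot dx=0$, so $P$ is constant there. The constructible set $\{(s,P(x)):(x,\theta)\in\Gamma_s\}\subset\mathbb C^2$ thus has at most $D$ points over each $s$. It therefore lies in a curve $\{F(s,\tau)=0\}$, where $F\neq0$ is a polynomial of degree at most $D$ in $\tau$.

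By the Lagrange multiplier rule, the continuous function $\tau(s):=\max_{|x|^2=s}P$ satisfies $F(s,\tau(s))=0$ for $s>0$. So for large $s$ it is a Puiseux series with ramification index at most $D$. Either it is bounded from above, and $\sigma=0$, or its leading term is $cs^{\sigma/2}$ with $c,\sigma>0$.
\end{proof}

The packing argument in the last lemma is of the kind used for well-separated pairs in \cite{CK}.

\begin{lem}\label{sample}
For $\ve\in(0,1)$ there is $J_0=J_0(n,\ve)$ with the following property. For every nonatomic probability measure $\nu$ on $\rn$ there is a set $S\subset\supp\nu$ with at most $J_0$ points such that
$$(\nu\otimes\nu)\left\{(x,y):\ \dist(\{x,y\},S)>\ve|x-y|\right\}\leq\ve.$$
\end{lem}
\begin{proof}
Given distinct points $x_1,\dots,x_J$, let $d_i$ be the distance from $x_i$ to the nearest other point. Call a pair $\{i,j\}$ isolated if $d_i,d_j>\ve|x_i-x_j|$. Fix $i$, and consider the points $x_j$ such that $\{i,j\}$ is isolated and $d_j\geq d_i$. They lie in $B_{d_i/\ve}(x_i)$ and are $d_i$-separated, so there are at most $(1+2/\ve)^n$ of them. Hence there are at most $J(1+2/\ve)^n$ isolated pairs.

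Now choose the $x_i$ independently with law $\nu$, and let $S:=\{x_3,\dots,x_J\}$. If $\dist(\{x_1,x_2\},S)>\ve|x_1-x_2|$, then $\{1,2\}$ is isolated. By symmetry this has probability at most $2(1+2/\ve)^n/(J-1)$, which is less than $\ve$ for large $J$. By Fubini's theorem some choice of $S$ has the required property.
\end{proof}

\end{document}
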